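\documentclass[prl,twocolumn,floatfix]{revtex4}

\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\av}[1]{\langle #1 \rangle}

\begin{document}

\title{Spatial variability enhances predator and prey fitness
       up to a sharp prey mobility threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive exact bounds on the long-time population densities of the lattice
Lotka--Volterra model with site-dependent predation rates.
They hold in any dimension, both for the spatial rate equations and for an
individual-based stochastic process in which local seeding removes the
absorbing states.
For sufficiently large populations, we prove that independent quenched
disorder of any form and strength increases the densities of both species if
the prey hopping rate is at most twice their birth rate.
For arbitrary landscapes, the corresponding ratio is $3/2$.
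Both constants are optimal: beyond them, variability can harm both species.
We also determine the mean densities up to constant factors, for generic
mobilities, in terms of the smallest cluster of sites that can sustain the
prey.
\end{abstract}


\maketitle


How much life a patchy habitat supports, compared with a uniform one, is a
basic question of spatial ecology.
For a single diffusing species with logistic growth, an uneven distribution of
resources is known to increase the total population \cite{Lou06}.
For interacting species, the natural starting point is the Lotka--Volterra
predator--prey model, whose stochastic lattice versions display activity fronts
and persistent local oscillations \cite{Mobilia07, Washenberger07}.
In Monte Carlo simulations, Dobramysl and T\"auber discovered that quenched
randomness in the predation rate, at fixed mean, raises the densities of
{\em both} species by up to about $25\%$ \cite{Dobramysl08}.
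They also noted that averaging the mean-field densities, which are proportional
to the inverse predation rate, far overshoots this value.

Later work has added demographic variability \cite{Dobramysl13}, and has found
cyclic three-species models to be much less sensitive to disorder \cite{Yao23}.
Yet the evidence for the enhancement has, to our knowledge, remained numerical
and heuristic \cite{Dobramysl18, Tauber24}, and its range of validity is
unknown.
Analytical studies of heterogeneous predator--prey systems have mostly
addressed stabilization in coupled patches \cite{Poggiale04, Yaari08}, or
predator-free zones in deterministic models with self-limited prey
\cite{Du06, Berestycki26}; such zones may benefit the predators too
\cite{Berestycki26}.
A general theory faces two obstacles.
The stochastic moment equations do not close.
Moreover, heterogeneity can destabilize predator--prey equilibria \cite{Lou26},
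so one cannot presume that a fixed point determines the long-time densities.

In this letter, we circumvent both obstacles by means of two variational
inequalities for the time-averaged local densities.
We prove that the enhancement is universal if the ratio $q$ of the prey hopping
and birth rates obeys $q \leq 2$ for independent disorder, or $q \leq 3/2$ for
arbitrary landscapes.
For the flat distribution, which is the strong-disorder limit in
Ref.~\cite{Dobramysl08}, large populations gain at least $18.6\%$.
Above either threshold, we construct landscapes that {\em reduce} both
densities.
Finally, we identify the disorder average that replaces the mean-field estimate.
Our comparisons apply to the spatial rate equations without restriction, and to
a seeded stochastic process once the population per site exceeds a bound that
does not grow with the size of the disordered lattice.


We work on a periodic hypercubic lattice with $L^d$ sites, $L \geq 3$.
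Site $i$ holds arbitrary numbers $a_i$ of predators and $b_i$ of prey, which
hop to a random nearest neighbor with total rates $D_A$ and $D_B$.
The reactions are $A \to \emptyset$ with rate $\mu$, $B \to 2B$ with rate
$\sigma$, and $A + B \to 2A$ with rate $\lambda_i$ per pair on site $i$.
All rates are positive.
Let $K_{ij} = 1/(2d)$ for nearest neighbors and $0$ otherwise, and set
\begin{equation}
  \Delta = K - 1 \ , \quad p = D_A / \mu \ , \quad q = D_B / \sigma \ .
\end{equation}
Each occupation number $X = a_i, b_i$ has a total gain rate $G$ and a loss rate
$R$ per individual:
\begin{equation}
\begin{aligned}
  G^A_i &= \lambda_i (a_i + \theta) \, b_i + D_A [K (a + \theta)]_i \ , \\
  R^A_i &= \mu + D_A \ , \\
  G^B_i &= \sigma (b_i + \theta) + D_B [K (b + \theta)]_i \ , \\
  R^B_i &= \lambda_i (a_i + \theta) + D_B \ .
\end{aligned}
\label{rates}
\end{equation}
The reactions just listed correspond to $\theta = 0$.
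On a finite lattice, that process has no stationary coexistence state, since
extinction is irreversible.
We therefore treat two versions in parallel.

For $\theta = 1$, we consider the continuous-time Markov process with the rates
(\ref{rates}).
Here every site carries one permanent, uncounted `seed' of either species,
which breeds, hunts, and sends copies to its neighbors.
Equivalently, one adds the local reactions $\emptyset \to A$,
$\emptyset \to B$, and $B \to A$ with rates $D_A$, $\sigma + D_B$, and
$\lambda_i$.
All reaction noise and all correlations are retained.

For $\theta = 0$, we consider any positive solution of the rate equations
$\dot X = G - R X$.
These describe the unseeded process when the limit of large populations is
taken before that of long times \cite{Kurtz70}.

An overbar denotes the long-time average, $\av{\ldots}$ the average over sites,
and $\E$ the average over the disorder.
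The densities of interest are $\rho_A = \av{\bar a}$ and
$\rho_B = \av{\bar b}$.


Our analysis rests on two relations, valid for each occupation number:
\begin{equation}
  \overline{G} = \overline{R X} \ , \qquad
  \overline{G / (X + \theta)} \leq \overline{R} \ .
\label{balance}
\end{equation}
To derive them, introduce $W = \sum_i [a_i + b_i - c \, H(a_i)]$ with
$c = 2 \sigma / \min_i \lambda_i$, where $H(a) = \sum_{n=1}^a 1/n$ for
$\theta = 1$, and $H(a) = \ln a$ for $\theta = 0$.
In both cases the drift of $H(a_i)$ is at least $\lambda_i b_i - \mu - D_A$.
Hopping and predation conserve the particle number, and thus
\begin{equation}
  \text{drift of } W \leq \text{const} - \sum_i (\mu a_i + \sigma b_i) \ ,
\label{drift}
\end{equation}
while $W \geq \frac12 \sum_i (a_i + b_i) - \text{const}$.

The seeded process is irreducible, as any particle can be removed or created.
By the Foster--Lyapunov criterion \cite{Meyn93}, Eq.~(\ref{drift}) implies that
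it has a unique stationary distribution, which yields the time averages.
We now use the familiar flux balance across a cut \cite{Kelly79}.
Jumps of $X$ from $n$ to $n+1$ alternate with jumps from $n+1$ to $n$, so their
stationary rates agree:
\begin{equation}
  \overline{G \, {\bf 1}_{X = n}}
  = (n+1) \, \overline{R \, {\bf 1}_{X = n+1}} \ .
\label{flux}
\end{equation}
Summing these non-negative terms over $n \geq 0$ with weights $1$ and
$1/(n+1)$ gives Eqs.~(\ref{balance}).
The second relation, applied to $a_i$, shows that $\bar b_i$ is finite.
The same flux balance for the total particle number then shows that $\bar a_i$
is finite as well.

For the rate equations, Eq.~(\ref{drift}) implies that each $X(t)$ and its time
integral grow at most linearly.
So does $|\ln X|$, because $\dot X / X \geq - R$.
The averages $\overline{X} = s \int_0^\infty e^{-st} X \, dt$ thus remain
bounded as $s \to 0$, and we admit any of their joint limit points
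\cite{Averages}.
The average of $\dot X$ is $s [\overline{X} - X(0)]$, which tends to zero.
Since $\ln X \leq X$, the average of $d \ln X / dt = G/X - R$ is at most
$s [\overline{X} - \ln X(0)]$, which also tends to zero.
This establishes Eqs.~(\ref{balance}) without any assumption on the attractor.

The first relation in (\ref{balance}) expresses the mean predation flux
$\lambda_i \overline{(a_i + \theta) b_i} \geq 0$ through either species.
It follows that
\begin{gather}
  (1 - p \Delta) \bar a \geq 0 \ , \quad
  (1 + q \Delta) \bar b \geq - \theta (1 + q) \ , \label{linear} \\
  \mu \rho_A = \sigma \rho_B + \theta (\sigma + D_A + D_B) \ . \label{total}
\end{gather}
By Eq.~(\ref{total}), a change of the $\lambda_i$ always moves both densities
in the same direction.

In the second relation, the division by $X + \theta$ has eliminated the product
$a_i b_i$.
Only the hopping terms remain nonlinear.
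For any positive $u$ and real $f$, one has
$f_i^2 u_j / u_i + f_j^2 u_i / u_j \geq 2 f_i f_j$, and hence
$\av{f^2 (K u) / u} \geq \av{f K f}$.
We multiply the second relation by $f_i^2$, average over the sites, and use
this estimate with $u = b + \theta$ or $u = a + \theta$.
For {\em every} time-independent trial function $f$, we obtain
\begin{align}
  \av{\lambda \, (\bar a + \theta) f^2}
  &\geq \sigma \, \av{f (1 + q \Delta) f} \ , \label{lower} \\
  \av{\lambda \, \bar b \, f^2}
  &\leq \mu \, \av{f (1 - p \Delta) f} \ . \label{upper}
\end{align}
These inequalities extend Volterra's law of averages to the disordered and
fluctuating system \cite{Credit}.
We shall also need two local bounds.
Equation~(\ref{upper}) with $f$ supported on one site, and Eq.~(\ref{linear}),
respectively give
\begin{align}
  \bar b_i &\leq \mu (1 + p) / \lambda_i \ , \label{cap} \\
  \bar b_i &\leq r \, (K \bar b)_i + \theta' \qquad (q > 1) \ , \label{sub}
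\end{align}
where $r = q / (q-1)$ and $\theta' = \theta (q+1) / (q-1)$.

Our reference system has the uniform predation rate $\lambda_0$, and densities
$\rho_A^0$, $\rho_B^0$.
Let $N = \sigma / \lambda_0$ denote its mean-field predator density, and
$\nu = 1 + (\sigma + D_A + D_B) / \mu$.
With $f = 1$, Eqs.~(\ref{total})--(\ref{upper}) yield
\begin{equation}
  N \leq \rho_A^0 + \theta \leq N + \theta \nu \ .
\label{pure}
\end{equation}
Fluctuations and seeding therefore shift the uniform densities by a bounded
amount, however large $N$ and $L$ may be.


We can now state our main result.

(I) {\em Assume either that (a) $q \leq 3/2$, and $\lambda$ is any non-constant
landscape with $\av{\lambda} = \lambda_0$; or that (b) $q \leq 2$, and the
$\lambda_i$ are drawn independently from any non-degenerate distribution with
mean $\lambda_0$.
Then $\rho_A + \theta \geq g N$ with $g > 1$, for all $\mu$ and $D_A$.
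Consequently,}
\begin{equation}
  \rho_A - \rho_A^0 = \frac{\sigma}{\mu} \, (\rho_B - \rho_B^0)
  \geq (g - 1) N - \theta \nu \ .
\label{gain}
\end{equation}
{\em In case (a), $g$ depends only on the profile $x = \lambda / \lambda_0$.
In case (b), the densities are disorder averages, and $g$ depends only on the
distribution of $x_i$, not on $d$ or $L$.}

Thus both species always gain in the rate equations, and they do so in the
stochastic process whenever $N > \nu / (g-1)$.

For the proof, observe that any $f$ with $x_i f_i^2 \leq 1$ turns
Eq.~(\ref{lower}) into
\begin{equation}
  \rho_A + \theta \geq N \, \av{f (1 + q \Delta) f} \ .
\label{trial}
\end{equation}
As $\av{f \Delta f} \leq 0$, it suffices to evaluate the right-hand side at the
largest admitted $q$.
We choose $f_i = \min (x_i^{-1/2}, F)$, where the cutoff $F$ limits the
gradients near sites of very weak predation.

In case (b), take $F = 2$.
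Independence gives $\E \av{f (1 + q \Delta) f} = \E f^2 - q \Var f$.
At $q = 2$, we may therefore set
\begin{equation}
  g = 2 (\E f)^2 - \E f^2 \geq 2 - \E (2 - f)^2 \ ,
\label{giid}
\end{equation}
where we used $(\E f)^2 \geq 2 \, \E f - 1$.
Since $x^{1/2} + x^{-1/2} \geq 2$, we have $0 \leq 2 - f \leq x^{1/2}$, and the
upper bound is attained only at $x = 1$.
Hence $g > 2 - \E x = 1$.

In case (a), take $F = 3 / \sqrt{2}$ and $g = \av{f (1 + \frac32 \Delta) f}$.
Because $\av{x} = 1$, the difference $g - 1$ equals the average over all bonds
of
\begin{equation}
  h = \frac32 \, f_i f_j - \frac{f_i^2 + f_j^2}{4} + \frac{x_i + x_j}{2} - 2 \ .
\end{equation}
It remains to show that $h > 0$ unless $x_i = x_j = 1$.
If $f_i = f_j = F$, then $h > 5/2$.
If $f_i = F$ and $f_j = v / \sqrt{2}$ with $0 < v < 3$, then
\begin{equation}
  h = \frac{x_i}{2} + \frac{(v - 1)^2 \, (8 + 16 v - v^2)}{8 v^2} > 0 \ .
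\end{equation}
If both values lie below $F$, put $z = f_i f_j$ and
$y = (f_i^2 + f_j^2) / (2 z) \geq 1$.
Then $h = (3 - y) z / 2 + y / z - 2$, which can be written in the two forms
\begin{align}
  h &= (2 - y) \, \frac{(z - 1)^2}{z} + (y - 1) \, \frac{(z - 2)^2}{2 z}
  \nonumber \\
    &= \frac{(z - 1)^2}{z} + (y - 1) \, \frac{2 - z^2}{2 z} \ .
\end{align}
For $y < 2$, the first form is positive except at $y = z = 1$.
For $y \geq 2$, the larger of $f_i$, $f_j$ exceeds the smaller by a factor of
at least $2 + \sqrt{3}$.
Hence $z \leq F^2 / (2 + \sqrt{3}) < \sqrt{2}$, and the second form is
positive.
Finally, Eq.~(\ref{gain}) follows from Eqs.~(\ref{total}) and (\ref{pure}).
This proves (I).

The nominal rates of Ref.~\cite{Dobramysl08}, $\mu = \sigma = 1/2$ and
$D_A = D_B = 1$, give $q = 2$ and $\nu = 6$.
Statement (Ib) then applies to truncated Gaussians of every width.
In the flat limit, $x$ is uniform on $(0,2)$, and the better cutoff
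$F = 1 + \sqrt{2}$ gives $\E f = (1 + \sqrt{2}) / 2$ and
$\E f^2 = \frac12 + \ln (2 + \sqrt{2})$.
Therefore one may take
\begin{equation}
  g = 1 + \sqrt{2} - \ln (2 + \sqrt{2}) = 1.186\ldots \ ,
\end{equation}
and the stochastic enhancement is guaranteed for $N \geq 33$ on lattices of any
size.
The site average in Eq.~(\ref{trial}) involves bounded local functions of
independent variables, so its variance is $O(L^{-d})$.
Up to a vanishing correction, (Ib) thus also holds for a typical large sample.

The other reaction rates cannot produce a comparable effect.
If $\lambda$ is uniform while $\mu_i$ and $\sigma_i$ vary, the derivation of
Eq.~(\ref{upper}) is unchanged, and $f = 1$ gives
$\rho_B \leq \av{\mu} / \lambda$.
Relative to the uniform system with the mean rates, the prey then gain nothing
in the rate equations, and at most an $N$-independent amount in the stochastic
process.
This accords with the weak response to such disorder seen in
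Ref.~\cite{Dobramysl08}.


We next show that neither threshold in (I) can be raised.
We speak of {\em suppression} if $\rho_B \leq g' \mu / \lambda_0 + \theta'$
with some $g' < 1$ that is independent of $\lambda_0$ and $L$.
By Eqs.~(\ref{total}) and (\ref{pure}), both densities then lie below their
uniform values, always for $\theta = 0$, and at large $N$ for $\theta = 1$.

(II) {\em (a) If $q > 3/2 + p$ and $L$ is even, a checkerboard landscape causes
suppression.
(b) If $q > 2$ and $p$ is sufficiently small, so does a suitable binary
distribution of independent rates.
(c) For any $q$ and any bounded non-degenerate distribution of independent
rates, Eq.~(\ref{gain}) holds with $g > 1$ once $p$ and $L$ are sufficiently
large.}

For (a), assign the rates $\lambda_1$ and $\epsilon \lambda_1$ to the even and
odd sites, so that $\lambda_0 = (1 + \epsilon) \lambda_1 / 2$.
Let $b_e$ and $b_o$ be the sublattice averages of $\bar b$.
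In Eq.~(\ref{upper}), choose $f = 1$ on the even and $f = t = p / (1+p)$ on the
odd sites.
Dropping the odd terms on the left gives
\begin{equation}
  \lambda_1 b_e \leq \mu \, [1 + t^2 + p (1 - t)^2]
  = \mu \, \frac{1 + 2p}{1 + p} \ .
\end{equation}
Equation~(\ref{sub}) yields $b_o \leq r \, b_e + \theta'$.
The bound on $\rho_B = (b_e + b_o) / 2$ follows, with
\begin{equation}
  g' = (1 + \epsilon) \, \frac{(1 + 2p) (2q - 1)}{4 (1 + p) (q - 1)} \ .
\end{equation}
For small $\epsilon$, this is less than one precisely if $q > 3/2 + p$.
Unequal mobilities are not required: for $D_A = D_B = 1$, $\sigma = 0.1$, and
$\mu = 0.9$, one finds $g' \to 29/36$ as $\epsilon \to 0$.

For (b), let $\lambda_i = \epsilon \lambda_1$ with probability $w$ (a
`refuge'), and $\lambda_i = \lambda_1$ otherwise.
Put $m = \mu (1+p) / \lambda_1$.
By Eqs.~(\ref{cap}) and (\ref{sub}), $\bar b_i \leq m$ on ordinary sites, and
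$\bar b_i \leq r m + \theta'$ on isolated refuges.
The remaining refuges have probability at most $2 d w^2$, and there
$\bar b_i \leq m / \epsilon$.
Since $\lambda_0 = \lambda_1 (1 - w + w \epsilon)$, we obtain
\begin{align}
  g' &= (1+p) (1 - w + w \epsilon) (1 - w + w r + 2 d w^2 / \epsilon)
  \nonumber \\
     &= (1+p) \, [1 - (2 - r - \epsilon) \, w + O(w^2)] \ .
\end{align}
Now $q > 2$ means $r < 2$.
Choosing first $\epsilon < 2 - r$, then $w$, and finally $p$ small makes
$g' < 1$.

This construction also explains the threshold.
When predators are nearly immobile, keeping $\lambda_0$ fixed as one adds a
refuge costs one site's worth of prey in the rest of the system.
The refuge itself holds a surplus of at most $r - 1 = 1 / (q-1)$ such units.
For $q > 2$, the prey leave too quickly for this to compensate the loss.

For (c), start from $f = c \, [1 - t (x - 1)]$.
As $t \to 0$, one has $\E (x f^2) = c^2 [1 - 2 t \Var x + O(t^2)]$, whereas
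$\E f^2 - q \Var f = c^2 [1 + O(t^2)]$.
We can thus fix $t > 0$ and $c$ such that
\begin{equation}
  \E (x f^2) < 1 < \E f^2 - q \Var f \ .
\end{equation}
Let the symmetric operator $P$ average over the cube of side
$2 \ell + 1 \leq L$ centered at each site.
Define $\tilde f$ by setting $f$ to zero on every cube over which the average
of $x f^2$ exceeds one.
Then $P (x \tilde f^2) \leq 1$ everywhere.
A site belongs to $n = (2 \ell + 1)^d$ cubes, so by Hoeffding's inequality it
is affected with probability at most $n e^{- c' n}$, where $c' > 0$.
As $f$ is bounded, we may fix $\ell$ such that
$\E \av{\tilde f (1 + q \Delta) \tilde f} \geq g_1 > 1$ for all
$L > 2 \ell$.

By Eq.~(\ref{linear}), $u = \bar a + \theta$ has the form
$(1 - p \Delta)^{-1} \psi$ with $\psi \geq 0$ and $\av{\psi} = \av{u}$.
The kernel of this resolvent is the distribution of a simple random walk after
an exponential time of mean $p$.
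Its total variation distance from any fixed translate vanishes as
$p \to \infty$ on $\mathbb{Z}^d$, and projection to a periodic lattice can only
reduce that distance.
Hence $\av{|u - P u|} \leq \delta_p \av{u}$, with $\delta_p \to 0$ uniformly in
$L$.
Writing $u = P u + (u - P u)$ in Eq.~(\ref{lower}), we find
\begin{equation}
  N \av{\tilde f (1 + q \Delta) \tilde f} \leq \av{x \tilde f^2 u}
  \leq (1 + C \delta_p) \av{u} \ ,
\end{equation}
where $C$ is an upper bound for $x f^2$.
Averaging over the disorder gives $g = g_1 / (1 + C \delta_p)$, which exceeds
one for large $p$.
This completes the proof of (II).


We now turn to the size of the effect.
The mean-field estimate $\sigma \, \E (1/\lambda)$ treats every site as a
self-sufficient habitat.
Yet mobile prey can only accumulate in a refuge that exceeds a critical size
\cite{Skellam51, Du06}.
Let $\kappa_k$ be the largest eigenvalue of $K$ restricted to a connected set
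of $k$ sites in $\mathbb{Z}^d$, maximized over all such sets.
In the best refuge of that size, the prey grow at the rate $\sigma \gamma_k$,
with $\gamma_k = 1 - q + q \kappa_k$.
The $\kappa_k$ increase strictly, by the Perron--Frobenius theorem, from
$\kappa_1 = 0$ towards $1$.
Let $k_-$ and $k_+$ be the smallest $k$ with $\gamma_k \geq 0$ and
$\gamma_k > 0$, respectively.
They coincide except at a discrete set of values of $q$, where they differ by
one.
The relevant disorder averages turn out to be
\begin{equation}
  M_k = \E \, \frac{1}{\max (\lambda_1, \ldots, \lambda_k)} \ ,
\end{equation}
taken over $k$ independent rates.

(III) {\em For independent, identically distributed rates, any $p$ and $q$, and
$L > k_+$,}
\begin{equation}
  \sigma \gamma_{k_+} M_{k_+} - \theta \leq \E \rho_A
  \leq C \, (M_{k_-} + \theta) \ ,
\label{animal}
\end{equation}
{\em where $C$ depends neither on the distribution nor on $L$.}

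No condition on $N$ is needed here.
For the lower bound, let $S$ be an optimal set of $k_+$ sites, and $\phi$ its
principal eigenvector, normalized to $\sum_i \phi_i^2 = 1$ and extended by
zero.
Inserting its translate by $j$ into Eq.~(\ref{lower}) gives
\begin{equation}
  \sum_i (\bar a_i + \theta) \, \phi_{i-j}^2
  \geq \frac{\sigma \gamma_{k_+}}{\max_{i \in S + j} \lambda_i} \ .
\end{equation}
Averaging over $j$ and the disorder yields the claim.

For the upper bound, write $k = k_-$.
If $k = 1$, Eqs.~(\ref{cap}) and (\ref{total}) suffice.
Otherwise $q > 1$ and $r \kappa_{k-1} < 1$.
Let $\Lambda_i$ be the minimum of $\max_{j \in S} \lambda_j$ over all connected
sets $S \ni i$ of $k$ sites, and put $m_i = \mu (1+p) / \Lambda_i$.
If $\lambda_i = \Lambda_i$, then $\bar b_i \leq m_i$.
If $\lambda_i < \Lambda_i$, let $U$ be the connected component of $i$ among the
sites with $\lambda_j < \Lambda_i$.
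By the definition of $\Lambda_i$, it has fewer than $k$ sites, and so does not
wrap around the lattice.
On all sites adjacent to $U$, Eq.~(\ref{cap}) gives $\bar b_j \leq m_i$.
With $K_U$ the restriction of $K$ to $U$, Eq.~(\ref{sub}) therefore implies
\begin{equation}
  (1 - r K_U) \, \bar b \leq r m_i + \theta' \quad \text{on } U \ .
\end{equation}
The inverse $\sum_{n \geq 0} (r K_U)^n$ has non-negative entries and Euclidean
operator norm at most $(1 - r \kappa_{k-1})^{-1}$.
Thus in either case
\begin{equation}
  \bar b_i \leq \frac{\sqrt{k} \, (r m_i + \theta')}{1 - r \kappa_{k-1}} \ .
\end{equation}
Lastly, $\E (1 / \Lambda_i) \leq n_k M_k$, where $n_k$ counts the connected
sets of $k$ sites in $\mathbb{Z}^d$ that contain the origin.
Together with Eq.~(\ref{total}), this proves (III).

Suppose that ${\rm Prob}(\lambda < \epsilon)$ scales as $\epsilon^\alpha$ for
small $\epsilon$.
Then $M_k = \int_0^\infty {\rm Prob}(\lambda < 1/y)^k \, dy$ is finite exactly
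when $k \alpha > 1$.
Gaussians truncated at zero have $\alpha = 1$, and the mean-field average $M_1$
diverges logarithmically, as noted for the flat limit in
Ref.~\cite{Dobramysl08}.
Equation~(\ref{animal}) shows that this divergence is {\em real} for $q < 1$,
where $k_+ = 1$.
Indeed, each sample then obeys
$\rho_A + \theta \geq \sigma (1-q) \av{1/\lambda}$, and both densities grow
without bound as $L \to \infty$.
For $q > 1$, in contrast, $k_- \geq 2$ and the mean densities stay bounded.
On the square lattice, $\kappa_2 = 1/4$, $\kappa_3 = \sqrt{2}/4$, and
$\kappa_4 = 1/2$.
The critical cluster thus acquires an additional site at $q = 1$, $4/3$,
$4 / (4 - \sqrt{2})$, and $2$.
At $q = 2$, at least four neighboring rates must be small simultaneously to
produce a large local prey population, which is why the single-site average
fails so badly there.


We have not proved the enhancement for the unseeded discrete-time automaton at
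$N = 1$ that was simulated in Ref.~\cite{Dobramysl08}, nor computed its value
of $25\%$.
The role of the seeds can however be isolated.
Equation~(\ref{flux}) remains true in any stationary state of the unseeded
continuous-time process on $\mathbb{Z}^d$.
Summed with weights $1/(n+1)$, it again leads to Eq.~(\ref{lower}), with
$\lambda_i \theta$ replaced by $(\sigma + D_B) \, \overline{1 / (b_i + 1)}$.
Under the assumptions of (Ib), and since $f^2 \leq 4$ in Eq.~(\ref{giid}), every
statistically homogeneous stationary state therefore satisfies
\begin{equation}
  \E \rho_A \geq
  N \left[ g - 4 (1 + q) \, \E \, \overline{1 / (b_i + 1)} \right] \ .
\end{equation}
The correction measures how often sites are almost devoid of prey.
Controlling it at low densities remains an open problem.


In conclusion, we have obtained variational bounds on the densities of the
disordered Lotka--Volterra model that require neither a moment closure nor weak
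disorder.
They prove, for large populations, that spatial variability in the predation
rate benefits both species whenever $D_B \leq 2 \sigma$ for independent rates,
and whenever $D_B \leq 3 \sigma / 2$ for arbitrary landscapes.
These thresholds are sharp.
With faster prey and slow predators the effect can reverse, while sufficiently
mobile predators restore it for bounded independent disorder.
The magnitude of the densities is set by the smallest clusters on which the
prey can grow.
For the truncated Gaussian distributions used in simulations, this entails a
transition from finite to unbounded enhancement at $D_B = \sigma$.


\begin{thebibliography}{99}

\bibitem{Lou06}
  Y.~Lou, J. Differential Equations {\bf 223}, 400 (2006).

\bibitem{Mobilia07}
  M.~Mobilia, I.~T.~Georgiev, and U.~C.~T\"auber,
  J. Stat. Phys. {\bf 128}, 447 (2007).

\bibitem{Washenberger07}
  M.~J.~Washenberger, M.~Mobilia, and U.~C.~T\"auber,
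  J. Phys.: Condens. Matter {\bf 19}, 065139 (2007).

\bibitem{Dobramysl08}
  U.~Dobramysl and U.~C.~T\"auber,
  Phys. Rev. Lett. {\bf 101}, 258102 (2008); arXiv:0804.4127.

\bibitem{Dobramysl13}
  U.~Dobramysl and U.~C.~T\"auber,
  Phys. Rev. Lett. {\bf 110}, 048105 (2013); J. Stat. Mech. P10001 (2013).

\bibitem{Yao23}
  L.~H.~Yao, M.~Swailem, U.~Dobramysl, and U.~C.~T\"auber, arXiv:2303.08713.

\bibitem{Dobramysl18}
  U.~Dobramysl, M.~Mobilia, M.~Pleimling, and U.~C.~T\"auber,
  J. Phys. A {\bf 51}, 063001 (2018).

\bibitem{Tauber24}
  U.~C.~T\"auber, arXiv:2405.05006.

\bibitem{Poggiale04}
  J.-C.~Poggiale and P.~Auger, C. R. Biologies {\bf 327}, 1058 (2004).

\bibitem{Yaari08}
  G.~Yaari, S.~Solomon, M.~Schiffer, and N.~M.~Shnerb, arXiv:0803.2210.

\bibitem{Du06}
  Y.~Du and J.~Shi, J. Differential Equations {\bf 229}, 63 (2006).

\bibitem{Berestycki26}
  H.~Berestycki, W.~F.~Fagan, and A.~Safsten, arXiv:2602.21414.

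\bibitem{Lou26}
  Y.~Lou and M.-Z.~Xin, arXiv:2610.02630.

\bibitem{Kurtz70}
  T.~G.~Kurtz, J. Appl. Probab. {\bf 7}, 49 (1970).
  On a fixed lattice, scale the $\lambda_i$ by $1/n$ and the initial
  occupation numbers by $n$.
  As $n \to \infty$, $X/n$ converges in probability to the solution of the rate
  equations, uniformly on bounded time intervals.

\bibitem{Meyn93}
  S.~P.~Meyn and R.~L.~Tweedie, Adv. Appl. Probab. {\bf 25}, 518 (1993).
  An irreducible chain on a countable state space is non-explosive and positive
  recurrent if some function with finite sublevel sets has drift at most $-1$
  outside a finite set, and finite drift on that set.

\bibitem{Kelly79}
  F.~P.~Kelly, {\em Reversibility and Stochastic Networks}
  (Wiley, Chichester, 1979).

\bibitem{Averages}
  These limits equal the ordinary long-time averages whenever the latter exist.
  All our bounds are first obtained for a fixed landscape and for every limit
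  point.
  Their disorder averages thus apply to both the upper and the lower limits of
  the densities.

\bibitem{Credit}
  Averaging logarithmic growth rates goes back to V.~Volterra,
  Nature {\bf 118}, 558 (1926).
  The estimate for $\av{f^2 (Ku)/u}$ is standard in the variational theory of
  principal eigenvalues; see M.~D.~Donsker and S.~R.~S.~Varadhan,
  Proc. Natl. Acad. Sci. USA {\bf 72}, 780 (1975).
  For $\theta = 0$, Eqs.~(\ref{lower}) and (\ref{upper}) are lattice
  counterparts of the comparison with time-averaged operators due to V.~Hutson,
  W.~Shen, and G.~T.~Vickers, Proc. Amer. Math. Soc. {\bf 129}, 1669 (2001).

\bibitem{Skellam51}
  J.~G.~Skellam, Biometrika {\bf 38}, 196 (1951);
  H.~Kierstead and L.~B.~Slobodkin, J. Mar. Res. {\bf 12}, 141 (1953).

\end{thebibliography}
\end{document}
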